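\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\II}{\mathrm{II}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dem}{\noindent\underline{\bf Proof:} }
\newcommand{\rem}{\noindent\underline{\bf Remark:} }
\newcommand{\fin}{\hfill$\bullet$\medskip}

\begin{document}

\title{Scorza varieties without additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\def\thefootnote{\relax}
\footnote{\hskip-0.6cm{\it AMS mathematical classification\/}: 14M07, 14N07, 17C40.}}

\begin{center}{\bf Abstract}\end{center}

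Let $X\subset\p^N=\p V$ be a smooth irreducible non-degenerate complex variety
of dimension $n$. Let $S^iX$ be the closure of the union of the spans of $i+1$
points of $X$, let $SX=S^1X$, let $\delta=2n+1-\dim SX$, and let $k_0$ be the
least $i$ with $S^iX=\p^N$. Suppose $\delta>0$ and $k_0\geq2$. Zak \cite{zak}
proved that $k_0\leq n/\delta$. He classified the varieties with
$k_0=[n/\delta]$ under a second hypothesis, the additivity $\delta_i=i\delta$
of the higher secant defects. These are the Scorza varieties. When $\delta$
divides $n$ additivity is automatic, and $X$ is the variety of rank one
elements of a simple Jordan algebra; Chaput \cite{chaput} showed how to
construct this algebra from $X$.

We remove the additivity hypothesis. Let $J_3(\A)$ be the Jordan algebra of
$3\times3$ Hermitian matrices over a complex composition algebra $\A$. Its rank
one elements form the Severi variety $\A\p^2$.

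\begin{theo}\label{main}
Suppose that $k:=k_0=[n/\delta]\geq2$. Then, up to isomorphic projection, one
of the following holds.
\begin{enumerate}
\item[(a)] $X$ is $v_2(\p^k)$, $\p^k\times\p^k$, $G(2,2k+2)$ or, for $k=2$,
$\mathbb O\p^2$.
\item[(b)] $X$ is $\p^k\times\p^{k+1}$ or $G(2,2k+3)$.
\item[(c)] $k=3$ and $X$ is a smooth hyperplane section of $G(2,8)$.
\item[(d)] $k=2$, a linear map $\varphi:V\to J_3(\A)$ induces a finite morphism
$X\to\A\p^2$, and $SX$ is the cubic hypersurface $\det\circ\varphi=0$. Either
$\A=\mathbb H$ and $(n,\delta)$ is $(7,3)$ or $(8,3)$, or $\A=\mathbb O$ and
$(n,\delta)$ is one of
\[(13,5),\ (14,5),\ (14,6),\ (15,6),\ (16,6),\ (15,7),\ (16,7).\]
\end{enumerate}
\end{theo}

Cases (a) and (b) form Zak's list. Cases (c) and (d) all occur. In (c) we have
$n=11$ and $\delta=3$, and $S^2X$ lies in the Pfaffian quartic. For (d), let $X$
be smooth and non-degenerate, and mapped to $\A\p^2$ by a linear $\varphi$ with
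$\det\circ\varphi\neq0$. Then $SX\neq\p^N$, so $k_0=[n/\delta]=2$ as soon as
$3N<5n+6$. To get the nine pairs, take a general linear section of $\A\p^2$ of
codimension $a$, form the cone over it with vertex $\p^{v-1}$, and cut this
cone by $v$ general hypersurfaces of degrees at least $2$. This gives
$n=2\dim\A-a$ and $\delta=\dim\A-a-v$. In particular there are extremal
varieties of general type.

For $k=2$ the theorem describes all smooth varieties with $SX\neq\p^N$ and
$\dim SX<\frac53n+1$, whereas Severi varieties are the case
$\dim SX=\frac32n+1$. The next case, $n=2\delta+1$, was studied by Fujita
\cite{fujita} and Ohno \cite{ohno}. Varieties close to $v_2(\p^n)$ are
classified in \cite{mss,han}, and varieties of large defect whose entry loci
are assumed to be quadrics are studied in \cite{russo,fu}. The theorem gives
$\delta\leq8$ in its range. We do not settle the question of Lazarsfeld and Van
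de Ven \cite{lv} whether $\delta$ is bounded whenever $SX\neq\p^N$.

The proof rests on an orthogonal vector bundle on the entry locus. Its Chern
numbers are those of a spinor bundle, even when the entry locus is not a
quadric, and the vanishing of one of them produces the composition algebra.
Clifford modules were brought into this subject by Landsberg \cite{landsberg}.
For quadratic entry loci, the divisibility property used below is due to Russo
\cite{russo}, and Nash \cite{nash} approached it by $K$-theory.

\section{Scorza varieties and contact loci}

Points and vectors representing them are denoted by the same letter. Tangent
spaces are those of the affine cones, and $T_x=T_xX\subset V$. We write $\II$
for second fundamental forms. We use three classical theorems.
\begin{itemize}
\item Terracini's lemma. In particular $K_{xy}=T_x\cap T_y$ has dimension
$\delta$ for general $x,y$.
\item The Fulton--Hansen theorem \cite{fh}: $SX$ is the union of the tangent
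spaces of $X$.
\item The Barth--Larsen theorem \cite{larsen}: a smooth $d$-fold
$Z\subset\p^M$ has $\pi_i(\p^M,Z)=0$ for $i\leq2d-M+1$. Since $X$ embeds in
$\p^{2n+1-\delta}$, it has the integral cohomology of projective space in
degrees $<\delta$.
\end{itemize}

If $\delta$ divides $n$ we are in case (a), by \cite[Chapter VI]{zak} or
\cite{chaput}. So we assume
\[n=k\delta+r,\qquad 0<r<\delta .\]
After a general projection, we also assume that \emph{$S^{k-1}X$ is a
hypersurface}. This is harmless for conclusions (b) and (c). If the projected
variety is as in (d), then no projection took place: a variety of degree $3$
and codimension $\geq2$ lies on a quadric, and the secant variety of a
non-degenerate variety does not.

\begin{lemm}[Zak]\label{join}
Let $B_1,B_2\subset X$ be irreducible subvarieties. If some hyperplane is
tangent to $X$ along $B_1$ and does not contain $B_2$, then the join of $B_1$
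and $B_2$ has dimension $\dim B_1+\dim B_2+1$.
\end{lemm}
\dem The join is not $B_2$, for then $B_2$ would be a cone contained in a
tangent space at a point of $B_1$. So a general point $w$ of the join lies
neither on $B_2$ nor on the hyperplane. The pairs of distinct points
$(b_1,b_2)$ collinear with $w$ form a closed subset of $B_1\times B_2$, because
$w$ lies on no tangent line at a point of $B_1$. On this subset $b_2$ avoids
the hyperplane, so it takes finitely many values. Each of them determines
$b_1$. \fin

Let $\mathcal S$ be the $\p^1$-bundle of secant lines over the blow-up of
$X\times X$ along the diagonal, and let $\sigma:\mathcal S\to SX$ be the
natural map. An \emph{entry locus} $\Sigma$ is a connected component of
$\sigma^{-1}(p)$, for $p\in SX$ general. It is smooth and projective, of
dimension $\delta$. By Fulton--Hansen the exceptional divisor dominates $SX$,
so it cuts a non-empty smooth divisor $\Delta$ on $\Sigma$. Hence $\Sigma$ is
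stable under the involution $\iota$ exchanging the two points $x,y$. Locally on
$\Sigma$ we can write
\[x+y=tp,\]
where $t$ is an equation of $\Delta$. Thus $\Delta$ is in the hyperplane class
$H$ pulled back by either point. Normalize $x$ by a linear form vanishing on
$p$. Then $y=-\iota^*x$ and $\iota^*t=-t$, so that
\begin{equation}\label{tangent}
2\,\partial x/\partial t=p\quad\hbox{along }\Delta .
\end{equation}
Away from $\Delta$ we usually normalize by $t=1$. The tangent directions of
$\Sigma$ are then $K_{xy}$.

Fix general points $x=x_1,\ y=x_2,\ x_3,\dots,x_k$ of $X$. Put $p=x+y$ and
$K=K_{xy}$, and let $\Sigma$ be the entry locus through $(x,y)$. For
$2\leq j\leq k$, let $\Gamma_j$ be the union of the components through
$x_1,\dots,x_j$ of
\[\{z\in X:\ T_z\subset T_{x_1}+\dots+T_{x_j}\}.\]
By \cite[Lemma 3.8 and Proposition 3.9]{cc}, the $x_i$ are general smooth
points of $\Gamma_j$, and the span $\p\Pi_j$ of $\Gamma_j$ equals both
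$S^{j-1}\Gamma_j$ and the Gauss fibre of $S^{j-1}X$. The variety $\Gamma_j$ is
irreducible, since it contains the entry loci joining the $x_i$. Put
\[\Gamma=\Gamma_k,\qquad\Pi=\Pi_k,\qquad m=n-\dim\Gamma,\qquad
e=\dim\Gamma_2-\delta .\]
Then $\dim\Pi_2=\delta+2e+2$. If $e=0$, then $\Gamma_2$ is a hypersurface in
$\p\Pi_2$, hence a quadric by the trisecant lemma.

By Lemma \ref{join}, $T_x\Gamma_j\cap K_{xz}=0$ for general $z\in X$. So the
dimension grows by at least $\delta$ at each step of
$\Gamma_2\subset\dots\subset\Gamma_k\subset X$, and
\begin{equation}\label{range}
\delta\leq m,\qquad m+e\leq\delta+r<2\delta .
\end{equation}

\begin{lemm}\label{onto}
A general point $z\in\Delta$ is a general point of $\Gamma_2$, and
$\II(p,\cdot):T_z\Gamma_2\to\Pi_2/T_z\Gamma_2$ is onto. For general $u\in K$,
the map $\II(u,\cdot):T_x\Gamma_2\to\Pi_2/T_x\Gamma_2$ is onto.
\end{lemm}
\dem The pair $(z,p)$ is a general tangent vector of $X$, so
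$T_pSX=T_z+\II(p,T_z)$. The image of $v\mapsto\II(v,v)$ lies in the cone over
the projection of $X$ from $T_z$, and both have dimension $n+1-\delta$. Hence
$T_pSX=T_z+T_{z'}$ for a general $z'\in X$, which proves the first claim.

By (\ref{tangent}), the general point $p$ of $\Pi_2$ lies in $T_z\Gamma_2$.
Generic smoothness gives the second claim. The third follows by semicontinuity
on the tangent bundle of $\Sigma$. \fin

Let $Y$ be the dual variety of $S^{k-1}X$, and let $h\in Y$ be the hyperplane
tangent at $x_1,\dots,x_k$. Put $U=T_hY/\C h$, so that $U^*=\ker h/\Pi$. Since
$X^k\dashrightarrow Y$ has fibre $\Gamma^k$, we have $\dim U=km$. The second
fundamental form of $Y$ is a linear map
\[A:\Pi\to S^2U^* .\]
Up to sign, $A(\pi)u$ is the derivative modulo $\Pi$, in the direction $u$, of
any section of the family of spaces $\Pi$ passing through $\pi$. By
reflexivity, $A(x_1+\dots+x_k)$ is invertible. The image $L_x$ of $A(x)$ lies
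in $(T_x+\Pi)/\Pi$, which has dimension at most $m$. Therefore
\[\operatorname{rank}A(x)=m,\qquad T_x\cap\Pi=T_x\Gamma,\qquad
U^*=L_{x_1}\oplus\dots\oplus L_{x_k}.\]
If a point $z$ of $\Gamma$ moves with $h$, with velocities $\dot z$ and $u$,
then differentiating $h(T_z)=0$ gives
\begin{equation}\label{hess}
u|_{T_z}=-h\circ\II(\dot z,\cdot).
\end{equation}
For $\pi\in\Pi_2$, the image of $A(\pi)$ lies in $L=L_x\oplus L_y$. So $A(\pi)$
is a form on $\bar U=L^*$. We equip $\bar U$ with the non-degenerate form
$A(p)$ and put $P(\pi)=A(p)^{-1}A(\pi)$.

\begin{lemm}\label{rank}
At every point $(x,y)$ of $\Sigma$, $P(x)$ has rank $m$ and
$\ker P(x)=\im P(y)$. The map $(x,y)\mapsto x$ embeds $\Sigma$ in $X$.
\end{lemm}
\dem Both ranks are at most $m$, and $P(x)+P(y)=t$. This proves the first claim
away from $\Delta$. It also shows that $P(x)P(y)=0$ and
$\operatorname{tr}P(x)=mt$ everywhere.

At a point of $\Delta$, the endomorphism $P_0=P(x)$ has square zero. Let $\rho$
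be its rank. By (\ref{tangent}), $P(x(t))=P_0+t/2+O(t^2)$. The identity induces
a map $\ker P_0\to\operatorname{coker}P_0$ of rank $2m-2\rho$. So
$m\geq\rho+(2m-2\rho)$, and $\rho=m$.

Finally $t$ is a linear function of $x$. So $y=tp-x$ and the line $(xp)$ are
regular functions of $x$. \fin

When $k=2$, the map $A$ depends only on $p$, so this lemma applies to every
component of $\sigma^{-1}(p)$.

\begin{lemm}\label{vertex}
If a quadric $Q$ contains $\Sigma$ but not $p$, then its vertex does not meet
$\Sigma$. In particular $Q$ has rank at least $\delta+2$.
\end{lemm}
\dem From $Q(x)=Q(tp-x)=0$ we get $2Q(x,p)=tQ(p)$. So a point of the vertex on
$\Sigma$ would lie on $\Delta$. There (\ref{tangent}) would give
$Q(x(t))=t^2Q(p)/4+O(t^3)\neq0$. \fin

\section{Identifying the composition algebra}

Lemma \ref{rank} gives an exact sequence of vector bundles on $\Sigma$,
\begin{equation}\label{seq}
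0\to\cR\to\bar U\otimes\cO\to\cN\to0,\qquad
\cR=\ker P(x)\simeq\iota^*\cN(-1).
\end{equation}
Moreover $A(x)$ is a non-degenerate quadratic form on $\cN$ with values in
$\cO(1)$. Hence $\cR$ has one with values in $\cO(-1)$. At the general point
$(x,y)$ there is an orthogonal decomposition $\bar U=R'\oplus R$, where $R$ and
$R'$ are the fibres of $\cR$ and $\cN$. For $u\in K$ we have
\[P(x)=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
P(u)=\begin{pmatrix}0&b(u)\\ b(u)^T&0\end{pmatrix}.\]
Up to sign, $b(u):R\to R'$ is the derivative of the subbundle $\cR$. It is
invertible for general $u$, because at points of $\Delta$ this derivative is
invertible in the direction $p$.

\begin{prop}\label{numbers}
Either $m\in\{2,4,8\}$ and $m/2<\delta\leq m$, or $(\delta,m)=(9,16)$. Put
$j=\delta-1$ if $4$ divides $\delta$, and $j=\delta$ otherwise. Then
\[\dim b(K)w\geq j\ \hbox{ for general }w\in R,\qquad
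\dim b(K)w\leq m/2\ \hbox{ for isotropic }w\in R.\]
The same holds for $b^T$.
\end{prop}
\dem By (\ref{seq}),
$\operatorname{ch}\cN+e^{-H}\iota^*\operatorname{ch}\cN=2m$. Apply $\iota^*$ and
subtract. The class
$\alpha=\frac12(\operatorname{ch}\cN-\iota^*\operatorname{ch}\cN)$ then
satisfies
\begin{equation}\label{ch}
H\alpha=0,\qquad\operatorname{ch}\cN=\frac{2m}{1+e^{-H}}+\alpha .
\end{equation}
By hard Lefschetz, $\alpha$ has no component of complex degree $<\delta/2$. It
has none of degree $\delta$, where $\iota^*$ acts trivially. It has none of odd
degree, because $\cN\simeq\cN^*(1)$.

\emph{Divisibility.} Let $\nu=[(\delta-1)/2]$. Letting $p$ vary, we define
$\cN$ on an open subset of $\mathcal S$ containing $\Sigma$, and we extend it
to a coherent sheaf on $\mathcal S$. By Barth--Larsen, the integral cohomology
of $\mathcal S$ in real degrees $\leq2\nu$ is torsion free. It is generated
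there by the two hyperplane classes, the exceptional divisor and
$\sigma^*\cO(1)$, which restrict to $H,H,H,0$ on $\Sigma$. Hence, modulo
filtration $>2\nu$, every class in the topological $K$-theory of $\mathcal S$
is an integral polynomial in these four line bundles. So, up to degree $\nu$,
$\operatorname{ch}\cN$ is an integral polynomial in $\theta=1-e^{-H}$. By
(\ref{ch}) it equals $m/(1-\theta/2)$ in these degrees. Thus $2^\nu$ divides
$m$.

With (\ref{range}), this leaves the stated values of $(\delta,m)$, together
with $(2,3)$, $(4,6)$ and $(10,16)$. In case $(2,3)$, $\Sigma$ is a surface in
$\p^3$. In case $(4,6)$, it is a fourfold in $\p^7$. By Barth--Larsen, in both
cases $H$ is not divisible by $2$ modulo torsion. This contradicts
$2c_1(\cN)=3H$ in the first case. In the second, $\cR|_\Delta$ is a maximal
isotropic subbundle of $\bar U\otimes\cO$, so its determinant is a square. But
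$c_1(\cR)=-3H$ modulo torsion, and $H^2(\Sigma)=H^2(\Delta)$ by Lefschetz. This
is again a contradiction.

\emph{Chern numbers.} By (\ref{ch}),
$c_i(\cN)H^{\delta-i}=c_i\deg\Sigma$ for $i\leq j$, where
\[\sum c_iT^i=\exp m\Big(\frac T2-\frac{T^3}{12}+\frac{T^5}{10}
-\frac{17T^7}{56}+\frac{31T^9}{18}-\cdots\Big).\]
The values we need are
\[\begin{array}{ll}
m=2:& c_1,c_2=1,\frac12;\\
m=4:& c_1,c_2,c_3=2,2,1;\\
m=8:& c_1,\dots,c_7=4,8,10,8,4,2,1;\\
m=16:& c_8,c_9,c_{10}=176,88,72.
\end{array}\]
Consider the map $\p\cR\to\p\bar U$, and let $\xi$ be the pull-back of the
hyperplane class. The kernel of its differential at $(x,w)$ is
$\{u\in K:b(u)w=0\}$. The isotropic vectors form a divisor of class $2\xi-H$.
Over a general $i$-dimensional linear section of $\Sigma$, with $i\leq j$, the
$\xi$-degrees of $\p\cR$ and of this divisor are
\[c_i\deg\Sigma\qquad\hbox{and}\qquad(2c_i-c_{i-1})\deg\Sigma .\]
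The first is positive for $i=j$, which gives the first inequality. The second
vanishes for $i=m/2+1$. So, for isotropic $w$, the map $u\mapsto b(u)w$ has a
kernel on a general $(m/2+1)$-dimensional subspace of $K$. This is the second
inequality. In case $(10,16)$ it forces the second degree to vanish for $i=10$
as well, whereas $2\cdot72\neq88$. The statement on $b^T$ follows by exchanging
$x$ and $y$. \fin

\rem Lemma \ref{rank} and the divisibility step do not use the symmetry of $A$.
They apply equally to the derivative of the family of Gauss fibres $\Pi_2$ of
$SX$. This derivative is a linear family of square matrices of size
$2(n-\delta-e)$, invertible at $p$ and of at most half that rank on $\Gamma_2$.
Hence
\begin{equation}\label{parity}
2^\nu\hbox{ divides }n-\delta-e .
\end{equation}

Call a subspace $\A\subset\operatorname{Hom}(R,R')$ \emph{standard} if, after
isometric identifications, it is one of the following:
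\begin{itemize}
\item the left multiplications of the composition algebra of dimension
$m\leq8$;
\item for $m=16$, the Clifford multiplications by $\C^9$ on the spinors of
$\mathrm{Spin}_9$.
\end{itemize}
Then $u^Tu=Q(u)$ for a non-degenerate quadratic form $Q$ on $\A$, and the
transposes also form a standard space. The kernel and the image of a non-zero
null vector are maximal isotropic. For $m=16$ we use the orbit structure of
spinors \cite{igusa}. The pure spinors form a $10$-dimensional subvariety of
the isotropic quadric in $\p^{15}$, and they cut a quadric hypersurface on the
image of any null vector. The annihilator in $\C^9$ of any other isotropic
spinor is a null line.

\begin{lemm}\label{alg}
Let $\A$ be standard, and let $K\subset\A$ be a subspace of dimension $>m/2$.
\begin{enumerate}
\item[(i)] Let $w$ be general in a component of the isotropic cone of $R$. Then
$Kw=\A w$ is maximal isotropic, and $w$ is killed by a null vector of
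$K\setminus K^\perp$.
\item[(ii)] If $M\in\operatorname{Hom}(R,R')$ and $M^Tu+u^TM$ is scalar for all
$u\in K$, then $M\in\A$.
\end{enumerate}
\end{lemm}
\dem For $m=16$ we have $K=\A$, and (i) follows from the facts just recalled.
For $m\leq8$, the annihilator of $w$ is maximal isotropic in $\A$, so it meets
$K$. The kernels of the null vectors of $K^\perp$ sweep out a variety of
projective dimension at most $m-3$. So the annihilator of $w$ does not meet
$K^\perp$, and its sum with $K$ is $\A$. This proves (i).

Statement (ii) is immediate for $m=2$. For $m=4$, write $R=R'=\C^2\otimes\C^2$,
$\A=M_2(\C)\otimes1$ and $M=a_0\otimes1+\sum a_i\otimes s_i$, where $(s_i)$ is
a basis of $\mathfrak{sl}_2$. The hypothesis says that $\bar ua_i$ is scalar
for $i\geq1$ and $u\in K$. As $\dim K\geq3$, this forces $a_i=0$.

For $m=8$, $\operatorname{Hom}(R,R')/\A$ is an irreducible
$\mathrm{Spin}_8$-module. To $M$ associate the map sending $u\in\A$ to the
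traceless part of $M^Tu+u^TM$. Among non-zero classes, its rank is smallest at
a highest weight vector. Such a vector is a tensor product of two isotropic
vectors, and there the rank is $4$. So for $M\notin\A$ the map cannot vanish
on $K$.

For $m=16$, write $\A=\langle1,J_1,\dots,J_8\rangle$ with the $J_i$ skew and
anticommuting. Modulo $\A$, the matrix $M$ is skew and anticommutes with all
the $J_i$. It is then a multiple of $J_1\cdots J_8$, which is symmetric, so it
is zero. \fin

\begin{prop}\label{clifford}
The space $b(K)$ is contained in a standard space $\A$.
\end{prop}
\dem Let $K'\subset K$ be a general subspace of dimension $j$. Fix a component
of the isotropic quadric in $\p R$. By Proposition \ref{numbers}, it is
dominated by an irreducible family of pairs $(u,w)\in\p K'\times\p R$ with
$b(u)w=0$, of dimension at least $j+m/2-3$. Let $D\subset\p K'$ be the image of
this family. The kernels of $b(u)$, for general $u\in D$, sweep out an
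irreducible variety. It contains our component, and it is not $\p R$, again by
Proposition \ref{numbers}. So these kernels are isotropic. Counting dimensions,
$D$ is a hypersurface along which $b$ has corank $m/2$. Since $\det b$ has
degree $m$, the degree of $D$ is at most $2$.

In the same way $b^T$ gives a hypersurface $D'$ along which the image of $b$ is
isotropic, that is, $b^Tb=0$. We claim that $b^Tb$ vanishes on a reduced
quadric containing $D$, and that this quadric is irreducible if $m\geq8$. If
$D$ or $D'$ has degree $2$, then $D=D'$ and the claim holds. For $m=2$, the two
components give the two roots of $\det b$, both for $D$ and for $D'$, and the
claim holds again. The other cases are as follows.

\emph{Case $m=4$, or $m=8$ and $j\geq6$.} Suppose that $D$ and $D'$ are
hyperplanes. The kernels define a non-constant rational map $\kappa$ from $D$
to a spinor variety, which is $\p^1$ or a six-dimensional quadric. Let $a$ be
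the degree of $\kappa$ on a general line of $D$. On this line, $R/\ker b$ has
degree $2a$ and rank $m/2$, and it injects into $R'\otimes\cO(1)$. So
$2a\leq m/2$, and equality means that the image of $b$ is constant.

If $m=4$, the image is thus constant along the line $D$. Likewise the kernel is
constant along $D'$, so $D\neq D'$. At the point $D\cap D'$ the image is
isotropic. Hence $b^Tb$ vanishes on $D\cup D'$.

If $m=8$, then $\dim D\geq4$, and a constant image contradicts Proposition
\ref{numbers}. So $\kappa$ is linear, with image in a $\p^3$, and it has a
non-zero kernel vector $u_0$. Then $b(u_0)$ kills all the kernels, so
$b(u_0)=0$. This contradicts Proposition \ref{numbers} too.

\emph{Case $\delta=5$ or $9$.} Here $e\leq1$ by (\ref{range}). The polynomial
$\det P$ on $\Pi_2$ has degree $2m$ and multiplicity at least $m$ along
$\Gamma_2$. It does not vanish on a general secant line. So each irreducible
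factor has degree $2a$ and multiplicity $a$ along $\Gamma_2$, for some $a$.

We show that $a=1$. This is clear if $e=0$. If $e=1$, then $\Gamma_2$ has
codimension $2$. Its degree is at least $4$, since a variety of minimal degree
lies on a quadric of rank $\leq4$, contrary to Lemma \ref{vertex}. A general
plane section of the factor is irreducible, so the genus formula gives
$4a(a-1)\leq(2a-1)(2a-2)$. Hence $a=1$.

By Lemma \ref{vertex}, projection from the vertex of such a quadratic factor
maps $\Sigma$ finitely into a smooth quadric of dimension at most $\delta+2$.
So the factor has rank at least $\delta-2\geq3$ on $K$. As
$\det P(u)=\pm\det b(u)^2$, the polynomial $\det b$ has no linear factor. The
claim is proved.

\medskip
So $b^Tb=Q\cdot M$ on $K'$, with $Q$ a quadratic form and $M$ a constant
invertible matrix. For general $u\in D$, the space
$\ker b(u)=\im M^{-1}b(u)^T$ is isotropic for $M$. These kernels cover the
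isotropic cone, so $M$ is scalar. As $K'$ is general, we may write
$b(u)^Tb(u)=Q(u)$ on all of $K$. The rank of $Q$ is at least $2$. It is at
least $3$ if $m=8$, and at least $7$ if $m=16$.

Identify $R$ and $R'$ by an element of $b(K)$. Then $b(K)=\C\oplus K_0$, where
$K_0$ consists of skew matrices whose squares are scalar, and generically
non-zero. For $m=2$ we are done. For $m=4$, such matrices lie in one of the two
factors of $\mathfrak{so}_4$, and we are done as well.

For $m=8$, triality identifies such matrices with decomposable bivectors in a
half-spin representation $S^\pm$. As $\dim K_0\geq4$, we get
$K_0\subset\epsilon\wedge S^\pm$ for some $\epsilon$. This $\epsilon$ is not
isotropic, since $Q$ has rank $\geq3$. So $\C\oplus\epsilon\wedge S^\pm$ is
standard.

For $m=16$, choose orthonormal $J_1,\dots,J_6$ in $K_0$. They give a
decomposition $R=\C^8\otimes\C^2$. Their orthogonal in $K_0$ has dimension $2$.
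It consists of matrices $J_1\cdots J_6\otimes B$, with $B$ symmetric and $B^2$
scalar. So $B$ runs through all traceless symmetric matrices, and $b(K)$ is
standard. \fin

Put $S=P(x)-P(y)$, and embed $\A$ in $\operatorname{End}\bar U$ as off-diagonal
self-adjoint matrices. Then $W=\C\oplus\C S\oplus\A$ is a Jordan algebra of
rank two. Its non-invertible elements form a smooth quadric $Q_W$ of dimension
$\dim\A$.

\begin{prop}\label{spin}
The map $P$ sends $\Sigma$ finitely into $Q_W$. In particular $b$ is injective,
and we regard $K$ as a subspace of $\A$. If $K\neq\A$, then
$K^\perp\not\subset K$.
\end{prop}
\dem Let $\{\,,\}$ denote the anticommutator modulo scalars. Regard $S$ as a
function on an open subset of $\Sigma$, and denote partial derivatives by
subscripts. By Lemma \ref{alg}(ii), $W_0=\C S\oplus\A$ is the space of
self-adjoint $M$ with $\{M,S\}=\{M,S_a\}=0$ for all $a$. It satisfies
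$\{W_0,W_0\}=0$.

Differentiating $\{S,S_a\}=0$ gives $\{S,S_{ab}\}=0$. The tensor
$\{S_{ab},S_c\}$ is symmetric in $a,b$ and skew in $b,c$, so it vanishes. Thus
$S_{ab}\in W_0$. For a section $M$ of $W_0$, it follows that
$\{M_a,S\}=\{M_a,S_b\}=0$. So $W_0$ is constant and $P(\Sigma)\subset Q_W$. The
map is finite because $P(x)$ never vanishes on $\Sigma$.

Suppose $K^\perp\subset K\neq\A$. Then the conormal spaces of $P(\Sigma)$ are
totally isotropic. So its dual variety lies in the dual quadric of $Q_W$, and
properly so by reflexivity. A general tangent hyperplane is therefore tangent
to $\Sigma$ along a curve. This curve meets $\Delta$, so the hyperplane
contains $p$, by (\ref{tangent}). Then all tangent hyperplanes contain $p$. But
the tangent hyperplane of $Q_W$ at $P(x)$ does not. \fin

It follows that for $\delta\geq3$ the form $Q$ has rank at least $3$ on $K$. So
the null cone of $K$ is irreducible.

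\begin{lemm}\label{quadric}
If $\delta=m$ and $A:\Gamma\dashrightarrow\p S^2U^*$ is generically finite,
then $\Sigma$ is a quadric.
\end{lemm}
\dem Here $\Sigma$ is the component through $x$ of the preimage of the quadric
of rank $m$ elements in $A(\C x+\C y+K)$. So it does not change when $p$ moves
on the line $(xy)$. Hence $\Sigma$ is an entry locus for a general point of the
cone over $\Sigma$ with vertex $p$. This accounts for $(\delta+1)+\delta$
dimensions in the abstract secant variety of $\Sigma$, so that cone is
$S\Sigma$. Thus $\dim S\Sigma=\delta+1$, and $\Sigma$ is a hypersurface in its
span. It is a quadric by the trisecant lemma. \fin

\section{The case $k=2$: identifying the Jordan algebra}

In this section $k=2$, so $\Gamma=\Gamma_2$ and $\bar U=U$. For $\pi\in\Pi$,
let $d(\pi)$ be the restriction of the form $A(\pi)$ to $R$. Then $d(y)=1$.
Since $A$ has generic rank $m$ on $\Gamma$, the map $d$ vanishes on
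$T_x\Gamma$, the map $b$ extends to $T_x\Gamma$, and
\begin{equation}\label{schur}
d(\II(v,v'))=b(v)^Tb(v')+b(v')^Tb(v)\qquad(v,v'\in T_x\Gamma).
\end{equation}
Put $\cD=d(\Pi)/\C$. This is a space of quadratic forms on the isotropic cone
of $R$. Its dimension $e_1$ is at most $e$.

\begin{prop}\label{e1}
Either $e_1=0$, or $\delta=m\leq4$ and $\Sigma$ is a quadric.
\end{prop}
\dem Suppose $e_1>0$, and first let $\delta\geq3$. Let $\rho$ be the rank of
the restriction of $\cD$ to $\ker u$, for a general null vector $u\in K$. By
Lemma \ref{alg}(i), $\rho\geq1$. By (\ref{schur}), the forms
$d(\II(u,\cdot))$ vanish on $\ker u$. A general vector of $K$ is the sum of two
general null vectors. So, by Lemma \ref{onto}, $\cD$ is the sum of two
subspaces of codimension $\rho$. With (\ref{range}) this gives
\begin{equation}\label{rho}
1\leq\rho\leq e_1/2<\delta-m/2 .
\end{equation}
Hence $m=8$ or $\delta=m=4$.

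\emph{Exclusion of $m=8$.} Choose a non-zero form in $\cD$ vanishing on
$\ker u$. The null points $u'\in\p K$ on whose kernels it vanishes form a
variety of dimension at least $\delta-2-\rho\geq3$. These kernels do not cover
the isotropic quadric. Let $\Theta\subset\Lambda^2(\ker u')^*$ be the space of
tangent directions to this variety at a general point $u'$. Failure to cover
means that, for general $w\in\ker u'$, contraction with $w$ does not map
$\Theta$ onto $(\ker u'/w)^*$. So the annihilator of $\Theta$ contains a
non-zero bivector $w\wedge w'$ for every $w$. Having dimension at most $3$, it
defines a plane contained in the Pl\"ucker quadric.

Thus $\Theta$ is isotropic of dimension exactly $3$, and $K$ contains a maximal
isotropic subspace of $\A$. By Proposition \ref{spin}, $K=\A$. So $\delta=8$,
$\rho\geq3$ and $e_1\geq6$.

However, a $5$-dimensional space of quadratic forms on the six-dimensional
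quadric has rank at least $4$ on a general $\p^3$ of either family. By
semicontinuity it suffices to check this for Borel-fixed spaces. In coordinates
$w_1,\dots,w_8$ ordered by weight, such a space contains $w_1^2$, $w_1w_2$,
$w_1w_3$, and either $w_2^2$ or both $w_1w_4$ and $w_1w_5$. On a general
$\p^3$, the forms $w_1,w_2,w_3$ are independent and $w_1,\dots,w_5$ span all
linear forms. So $\rho\geq4$, contradicting (\ref{rho}).

\emph{The case $\delta=m\leq4$.} Suppose that $\Sigma$ is not a quadric. Let
$G_x$ be the component through $x$ of the closure of the fibre of $A$ on
$\Gamma$. By Lemma \ref{quadric} it has dimension $e_0\geq1$. Let
$\Lambda=\ker A$. It meets both $T_x\Gamma$ and $T_y\Gamma$ in dimension $e_0$,
and it meets $K$ trivially. So $\dim\Lambda\geq2e_0$. Restricting forms to $R$
and $R'$ shows that $\dim A(\Pi)\geq\delta+2(e_1+1)$. Hence
$e_0+e_1\leq e<\delta$. In view of (\ref{rho}), this leaves only
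\[\delta=4,\quad e_0=1,\quad e=3,\quad\dim\Lambda=2,\quad\dim\Pi=n+1=12 .\]

The component $G$ through $x$ of the preimage of $Q_W$ in $\Gamma$ is a divisor
in a quadric of rank $6$ in $\p^7$, with vertex $\p\Lambda$. The coordinate
ring of this quadric is factorial, so $G$ is cut out on it by one equation.

Some point $x_0\in\p\Lambda$ lies on all the varieties $G$ as $x,y$ vary in
$\Gamma$. This is clear if $G\supset\p\Lambda$. Otherwise $G\cap\p\Lambda$ is
finite, so the non-empty set $G_x\cap\p\Lambda$ is constant along $G$. It is
then constant on $\Gamma$, since $G$ joins two general points.

The space $T_{x_0}G$ has codimension at most $1$ in the span of $G$. So the
projection from $T_{x_0}\Gamma$ contracts every $G$, and hence $\Gamma$. Thus
$T_{x_0}\Gamma$ has codimension at most $1$ in $\Pi$.

Suppose $\Pi\not\subset T_{x_0}$, and let $x_0$ move with $h$. Since
$A(x_0)=0$, we have $\dot x_0\in T_{x_0}\cap\Pi=T_{x_0}\Gamma$. This space lies
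in the kernel of $h\circ\II$, because $h$ is tangent along $\Gamma$. By
(\ref{hess}), every $u\in U$ vanishes on $T_{x_0}$, so $T_{x_0}\subset\Pi$.
This is absurd, as both spaces have dimension $12$.

So $p\in T_{x_0}$, and $x_0$ lies on a component of $\sigma^{-1}(p)$. Then
$A(x_0)=0$ contradicts Lemma \ref{rank}. \fin

For the rest of this section we assume $e_1=0$. Our aim is case (d).

\begin{prop}\label{cubic}
The hypersurface $SX$ is a cubic $C=0$, singular along $X$. For general $x$,
the quadratic form $Q_x=C(x,\cdot,\cdot)$ has rank $m+2$.
\end{prop}
\dem Let $h_{xy}$ be the hyperplane $T_x+T_y$, and let $Y_x\subset Y$ be the
variety it describes as $y$ varies. The tangent directions of $Y_x$ at $h$ are
$R$. Its second fundamental form $d(\Pi)$ is spanned by one non-degenerate
quadric. So its third fundamental form vanishes, and $Y_x$ spans a $\p^{m+1}$
(see \cite[Chapter 3]{il}).

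Let $V_x$ be the annihilator of this span, so that
$T_x\subset V_x\subset T_x+\Pi$, and put $E=V/V_x$. The image $\bar X$ of $X$
in $\p E$ is the dual hypersurface of $Y_x$. Its tangent directions at the
image $\bar y$ of $y$ are $R^*\simeq R$, and its asymptotic directions are the
isotropic ones.

Let $f:T_x\to E$ be the quadratic map induced by $\II$. It takes its values in
the cone over $\bar X$. Let $u\in K$. By (\ref{schur}), $f(u)=2Q(u)\bar y$.
Differentiating (\ref{hess}) along $\Gamma$ shows that $f(u,\cdot)$ induces
$\pm u^T$ from $T_x/T_x\Gamma\simeq R'$ to $R$.

Take $u$ null and not in $K^\perp$. Then $f(u)=0$, so the linear space
$f(u,T_x)$ lies in the cone over $\bar X$. It contains $\bar y$, and its
tangent directions are $\im u^T=\ker u$. By Lemma \ref{alg}(i), all the
asymptotic lines at $\bar y$ lie in $\bar X$. So the Fubini cubic form of
$\bar X$ vanishes, and $\bar X$ is a smooth quadric \cite[Chapter 3]{il}.

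Let $Q_x$ be its equation pulled back to $V$, chosen rationally in $x$. Both
$Q_x(y,\cdot)$ and $Q_y(x,\cdot)$ are equations of $h_{xy}$. Their ratio
$\mu(x,y)=Q_x(y,z)/Q_y(x,z)$ satisfies $\mu(x,y)\mu(y,z)=\mu(x,z)$. So we may
rescale $Q_x$ to get $\mu=1$. Then $Q_x(y,z)$ is symmetric in its three
arguments and linear in each, and it defines a cubic form $C$. As
$C(x,x,\cdot)=0$ on $X$, this cubic vanishes on $SX$. It is the equation of
$SX$, which lies on no quadric. \fin

\begin{lemm}\label{hopf}
Let $T=V_x/\C x$. The map $f$ extends to $T$, with
$C(v,v,\cdot)=-Q_x(f(v),\cdot)$. In suitable coordinates on
$E=\C\oplus R\oplus\C$, with $Q_x(\alpha,w,\beta)=\alpha\beta-|w|^2$, we have
\[f=\big(Q(a),\ a^Ts,\ |s|^2\big),\]
where $\psi=(a,s):T\to\A\oplus R'$ is linear and has rank at least $\delta+m$
on $T_x/\C x$.
\end{lemm}
\dem For $\pi\in\Pi$, the form $C(\pi,\pi,\cdot)$ is a multiple of $h$. So the
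singular scheme of $C$ cuts a quadric on $\p\Pi$, smooth at $x$ with tangent
space $V_x\cap\Pi$. Let $h$ vary. The total space of these quadrics maps to the
singular scheme, and its differential has image $T_x+(V_x\cap\Pi)=V_x$. This is
the Zariski tangent space of the singular scheme at $x$, which is therefore
smooth there.

We extend $f$ as the second fundamental form of this scheme. Differentiating
$C(z,z,\cdot)=0$ twice gives the first formula. The scheme lies on $Q_x$, so
$Q_x(f(v))=0$.

Write $T=F\oplus R'$, with $F=(V_x\cap\Pi)/\C x$. Choose coordinates on $E$ in
which $\bar y$ spans the first factor and $\beta$ is proportional to $h$. For
$v\in F$ we have $f(v)\in\C\bar y$ and $h(f(v,\cdot))=0$. So, after rescaling,
\[f(v+s)=\big(\alpha(v,s),\ v\cdot s+g(s),\ \beta(s)\big),\qquad
\alpha\beta=|v\cdot s+g(s)|^2 ,\]
where $g$ is quadratic, $v\cdot s$ is bilinear, and $v\cdot s=v^Ts$ for
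$v\in K$. The terms quadratic in $v$ show that we may take $\beta=|s|^2$. By
Lemma \ref{alg}(ii), they also show that $v\cdot s=a_0(v)^Ts$ for a linear map
$a_0:F\to\A$. The terms linear in $v$ show that $g(s)\perp K^Ts$ for isotropic
$s$. By Lemma \ref{alg}(i), $g(s)\in\A^Ts$ for general isotropic $s$.

We deduce that $g(s)=a_1(s)^Ts+|s|^2w_0$, with $a_1:R'\to\A$ linear. For
$m\leq8$, the product $g(s)\bar s$ in the composition algebra is divisible by
$|s|^2$, and we multiply it by $s$. For $m=16$, work on the isotropic quadric
minus the pure spinors. There $g$ is a section of the quotient of
$\A\otimes\cO(1)$ by a line subbundle. The removed set has codimension $4$, so
line bundles have no $H^1$, and the section lifts.

An isometry of $E$ removes $w_0$. Put $a=a_0(v)+a_1(s)$. The identity above
then gives $\alpha=Q(a)$. \fin

\begin{prop}\label{no16}
The case $(\delta,m)=(9,16)$ does not occur.
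\end{prop}
\dem In this case $\psi$ maps $T_x/\C x$ onto $\A\oplus R'=\C^{25}$. Consider
the pairs $(a,s)$ with $a\neq0$ null and $a^Ts$ pure. They form a subvariety of
dimension $23$, whose image in $E$ has dimension at most $12$. So the
differential of $f$ has rank at most $25-11=14$ along it. Since
$\dim V_x/T_x=e$, the map $\II(v,\cdot)$ has rank at most $14+e$ for $v$ in a
subvariety of codimension $2$ of $T_x$. Its generic rank is $n+1-\delta=17+e$.

Let $\mathcal P\to X$ be the bundle of projective tangent spaces, and let
$\tau:\mathcal P\to SX$ be the natural surjection. Put $\zeta=\tau^*H$ and
$q=\dim SX$. We have found a subvariety $Z\subset\mathcal P$ of codimension $2$
with $\dim\tau(Z)\leq q-3$. So $[Z]\zeta^{q-2}=0$. By Barth--Larsen,
\[[Z]=\lambda_0H^2+\lambda_1H\zeta+\lambda_2\zeta^2,\]
where $H$ is pulled back from $X$. We have $\zeta^{q+1}=0$ and $\zeta^qH^8>0$.
Multiplying $[Z]\zeta^{q-2}$ successively by $\zeta^2H^6$, $\zeta H^7$ and
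$H^8$ gives $\lambda_0=\lambda_1=\lambda_2=0$. This is absurd. \fin

\begin{prop}\label{cased}
The variety $X$ is as in case (d) of Theorem \ref{main}.
\end{prop}
\dem Now $\A$ is a composition algebra. Identify $\A\oplus R'$ with $\A^2$, and
$(E,Q_x)$ with $(J_2(\A),\det)$, so that $f(v)=\psi(v)\psi(v)^*$. For $z\in E$,
let $q_z:\A^2\to(\A^2)^*$ be the symmetric map with
$\langle q_za,a\rangle=Q_x(z,aa^*)$. It is a Clifford multiplication: there is
$q'_z$, linear in $z$, with $q'_zq_z=\det z$. For non-zero null $z$ we have
$\im q_z=\ker q'_z$. The determinant of $J_3(\A)=\C\oplus\A^2\oplus E$ can be
written $c\det z-\langle q_za,a\rangle$.

Split $V=\C x\oplus T\oplus E$. By Lemma \ref{hopf},
\[\tfrac13C(cx+v+z)=c\det z-\langle q_z\psi v,\psi v\rangle
-2\langle\Phi(z),v\rangle+\Psi(z),\]
with $\Phi$ quadratic and $\Psi$ cubic. At a general point of $X$, $z$ is a
general null vector, and the vanishing of $\partial C/\partial v$ reads
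$\Phi(z)=-\psi^*q_z\psi v$. So the restriction of $\Phi$ to $\ker\psi$ is
divisible by $\det z$, and a linear change of $c$ removes it. We can then write
$\Phi=\psi^*\tilde\Phi$, where
\[\tilde\Phi(z)\in\im q_z+\Theta\quad\hbox{for general null }z,\qquad
\Theta=\ker\psi^*,\qquad\dim\Theta<m/2 .\]

For $\theta\neq0$, the $z$ with $q'_z\theta=0$ form a linear space in the
quadric $\det z=0$, so of projective dimension at most $m/2$. Hence
$\Theta\cap\im q_z=0$ outside a subset of codimension at least $2$ in this
quadric. The $\Theta$-component of $\tilde\Phi$ therefore extends to a
quadratic polynomial, which we subtract. Then
$q'_z\tilde\Phi(z)=(\det z)\lambda(z)$ with $\lambda$ linear, and so
$\tilde\Phi(z)=q_z\lambda(z)$. With $a=\psi v+\lambda z$ we obtain
\[\tfrac13C=c\det z-\langle q_za,a\rangle+\Psi'(z).\]

At a general point of $X$ we have $q_za\in\Theta\cap\im q_z=0$. So $\Psi'$
vanishes on null vectors, and another change of $c$ removes it. Thus
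$C=3\det\circ\varphi$, where $\varphi=(c,a,z)$. The derivatives of $\det$ with
respect to $c$ and $a$ vanish on $\varphi(X)$. Since $C$ is singular along $X$,
so do those with respect to $z$. Hence $\varphi$ maps $X$ to elements of rank
at most one.

We have $\dim V=2m+\delta+2e+3$ and
$\operatorname{rank}\varphi\geq2m+\delta+3$. So $\dim\ker\varphi\leq2e$.
Suppose that $\varphi(x_0)=0$ for some $x_0\in X$. As $X$ is smooth,
$\varphi(T_{x_0})$ is then a vector space of elements of rank at most one. Such
a space has dimension at most $m+1$. This gives $m+\delta+e+1\leq m+1+2e$,
contrary to $e<\delta$.

So $X\to\A\p^2$ is a finite morphism, and $\delta+e\leq m$. The case $\delta=m$
would give $n=2\delta$, which we have set aside. The inequalities $\delta<m$,
$\delta+e\leq m$ and $e<2\delta-m$ give exactly the listed values of
$n=m+\delta+e$ and $\delta$. \fin

\section{The case $k\geq3$}

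\begin{prop}\label{high}
If $k\geq3$, then $\Sigma$ is a quadric. Moreover either $\delta\in\{2,4\}$, or
$(\delta,k,n)=(3,3,11)$.
\end{prop}
\dem The map $(x,y)\mapsto L_x+L_y$, from $\Gamma\times\Gamma$ to a
Grassmannian, is constant on $\Gamma_2\times\Gamma_2$. Let
$\mathcal T\subset\operatorname{Hom}(L,U^*/L)$ be the tangent space of its
image at $L$. For every general pair $(x,y)$ in $\Gamma_2$ we have
$\mathcal T=\mathcal T_x\oplus\mathcal T_y$. Here $\mathcal T_x$ is a quotient
of $T_x\Gamma/T_x\Gamma_2$, and it consists of maps vanishing on $L_y$. So the
associative algebra
\[\mathcal A=\{M\in\operatorname{End}L:\ \mathcal TM\subset\mathcal T\}\]
contains the projector onto $L_x$ along $L_y$, for every such pair. Identifying
$L$ with $\bar U$, it contains $P(x)$, $P(y)$ and $P(K)$.

Let $\mathcal B=P(x)\mathcal AP(x)$. It contains $uu'^T$ for $u,u'\in K$. For
$i\geq3$, a general vector of $K_{xx_i}$ gives an element of $\mathcal T_x$
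which maps $L_x$ isomorphically onto $L_{x_i}$ modulo $L$. Hence
$(k-2)\dim\mathcal B\leq n-m-\delta-e$, that is,
\begin{equation}\label{module}
(k-2)(\dim\mathcal B-\delta)\leq r-e-(m-\delta).
\end{equation}
If $\delta\geq5$, then $\Lambda^2K$ acts faithfully. So
$\dim\mathcal B\geq1+\delta(\delta-1)/2>2\delta$, contrary to (\ref{module}).
If $\delta=3$, then $Q$ is non-degenerate on $K$ and $\dim\mathcal B\geq4$. So
(\ref{module}) gives $k=3$, $r=2$ and $e=0$.

It remains to exclude $\delta=m\in\{2,4\}$ with $e>0$. The algebra generated by
$W$ is $M_2(\C)\times M_2(\C)$ if $\delta=2$, and $M_4(\C)$ if $\delta=4$. A
strictly larger $\mathcal A$ would have $\dim\mathcal B\geq3$, respectively
$\dim\mathcal B\geq8$, contrary to (\ref{module}). So $W$ generates
$\mathcal A$.

Now $\mathcal A$ determines $W$ as a subspace of $S^2L$. It is
$\C^2\otimes\C^2\subset S^2(\C^2\oplus\C^2)$ in the first case, and
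$\Lambda^2\C^4\otimes\Lambda^2\C^2\subset S^2(\C^4\otimes\C^2)$ in the second.
So $W$ is the same for all general pairs in $\Gamma_2$, and $A(\Pi_2)=W$. The
space $\Lambda_{xy}=\Pi_2\cap\ker A$ has dimension $2e$, and $\Gamma_2$ maps
onto $Q_W$ with fibres of dimension $e$.

The map $A$ is injective on the sum of the lines $\C x_i$ and the spaces
$K_{x_ix_l}$, since it sends them to different blocks. Therefore
\begin{equation}\label{kernel}
\dim(\ker A\cap T_x\Gamma)\leq r,\qquad
\dim\big(\ker A\cap(T_x\Gamma+T_y\Gamma)\big)\leq2r .
\end{equation}
Let $G_x$ be the component through $x$ of the closure of the fibre of $A$ on
$\Gamma$. Then $e\leq\dim G_x\leq r$. By (\ref{parity}), either $e=r$ or
$(\delta,e,r)=(4,1,3)$.

\medskip
\emph{The case $e=r$.} Here $G_x$ lies in the contact locus $\Gamma_2(x,z)$ for
every general $z\in\Gamma$. So $T_{x'}\subset T_x+T_z$ for $x'\in G_x$. Putting
$\mathfrak g=T_xG_x\cap\ker A$, we get $\II(\mathfrak g,T_x)\subset T_x+T_z$.

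On the other hand, $\II(\mathfrak g,T_x\Gamma_2)$ spans $\Lambda_{xy}$ modulo
$T_x\Gamma_2$. Indeed it lies in this $e$-dimensional space, and by Lemma
\ref{onto} we may test equality at a general point of $\Delta$. There the
kernel of $\II(p,\cdot)$ is the tangent space of $\Delta$. It meets
$\mathfrak g$ trivially, because $\Delta\to Q_W$ is finite.

Hence $\Lambda_{xy}\subset(T_x+T_z)\cap\Pi=T_x\Gamma+T_z\Gamma$. By
(\ref{kernel}), $\Lambda_{xy}=\Lambda_{xz}$. So this space $\Lambda$ is the
same for all general pairs in $\Gamma$.

The join of $G_{x_3}$ and $\Gamma_2\cap\p\Lambda$ lies in
$\p(\C x_3+\Lambda)=\p^{2e}$. By Lemma \ref{join},
$\dim(\Gamma_2\cap\p\Lambda)\leq e-1$. The set $G_x\cap\p\Lambda$ has pure
dimension $e-1$. So it is constant as $x$ moves in $\Gamma_2$, and hence in
$\Gamma$. Let $x_0$ be one of its points. Then $T_{x_0}\subset T_x+T_z$ for
general $x,z\in\Gamma$.

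Let $\pi\in T_{x_0}\Gamma_2$. Since $\pi\in T_x\Gamma+T_z\Gamma$, the form
$A(\pi)$ vanishes on $\ker A(x)\cap\ker A(z)$, and this space maps onto
$R\subset\bar U$. So $A(\pi)$ lies in the tangent hyperplane of $Q_W$ at
$A(x)$. This holds for general $x\in\Gamma_2$, whence $A(\pi)=0$. Thus
$T_{x_0}\Gamma_2\subset\Lambda$ and $\delta+e+1\leq2e$, which is false.

\medskip
\emph{The case $(\delta,e,r)=(4,1,3)$.} Here $n\geq15$. The variety $\Gamma_2$
is a divisor in a quadric $Q_0\subset\p^7$ of rank $6$, with vertex
$\p\Lambda_{xy}$. So it is cut out on $Q_0$ by a form $F$ of degree at least
$2$. Put $t=2Q_0(z,p)/Q_0(p)$. The equation $(F(z)-F(z-tp))/t=0$ defines a
connected hypersurface section of $\Gamma_2$ containing $\Sigma$. It maps to
$\sigma^{-1}(p)$ by $z\mapsto(z,\,tp-z,\,(zp))$, so it equals $\Sigma$. By
Lemma \ref{vertex}, the line $\p\Lambda_{xy}$ is therefore not contained in
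$\Gamma_2$.

It follows that $Q_0$ does not move with $x_3,\dots,x_k$. Otherwise its
derivative would serve as $F$, and this derivative vanishes on the vertex.

Choose a point $x_0=x_0(x,y)$ of the finite set $\Gamma_2\cap\p\Lambda_{xy}$
which lies on the component through $x$ of the fibre of
$\Gamma_2\dashrightarrow Q_W$. The space $T_{x_0}\Gamma_2$ contains a
hyperplane of $\Pi_2$, and $x$ is general in $\Gamma_2$. So
\begin{equation}\label{span}
y\in\Pi_2\subset T_{x_0}+\C x .
\end{equation}

Fix $x$. When $y$ moves in $\Gamma$, the point $x_0$ stays in
$G_x\cap\p\ker A$, which has dimension at most $2$. Let $\Gamma'$ come from a
second general choice $x'_3,\dots,x'_k$. Then
$T_y=T_y\Gamma\oplus K_{yx'_3}=T_y\Gamma+T_y\Gamma'$. So the map
$y\mapsto x_0(x,y)$ has rank at most $4$ on $X$.

The closure $X'$ of its fibre through $y$ has dimension at least $n-4$. It
contains $\Gamma_2$, hence $x$. By (\ref{span}) it lies in $\p(T_{x_0}+\C x)$.
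So the space $T_{x_0}+\C x$, of dimension at most $n+2$, meets $T_x$ in
dimension at least $n-3$. The projection of $X'$ from $T_x$ thus has dimension
at most $4$. The fibre of this projection at the general point $y$ has
dimension at most $\delta=4$. Hence $n-4\leq8$, a contradiction. \fin

\section{The case of quadratic entry loci}

By Propositions \ref{e1}, \ref{cased} and \ref{high}, we may now assume that
$\Sigma$ is a quadric, and that $\delta\in\{2,4\}$ or $(\delta,k,n)=(3,3,11)$.
Manifolds whose entry loci are quadrics are called LQEL manifolds. We use the
following results about them.

\begin{theo}[Ionescu--Russo, Russo]\label{lqel}
Let $X\subset\p^N$ be an LQEL manifold with $\delta>0$.
\begin{enumerate}
\item[(i)] Either $X$ is Fano of index $(n+\delta)/2$, with Picard group
generated by $H$, or $X$ is an isomorphic projection of one of the following:
$\p^a\times\p^b$, which has $\delta=2$; or $v_2(\p^n)$, its projection from the
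span of some $v_2(\p^s)$, or a hyperplane section of $\p^a\times\p^b$ with
$a,b\geq2$, which have $\delta=1$.
\item[(ii)] If $\delta\geq3$, the lines through a general point form a
non-degenerate linearly normal LQEL manifold $\mathcal L\subset\p^{n-1}$, of
dimension $(n+\delta)/2-2$ and defect $\delta-2$. It satisfies
$S\mathcal L=\p^{n-1}$, and it lies on at least $N-n$ independent quadrics.
\end{enumerate}
\end{theo}

Part (i) is \cite[Theorem 2.2]{ir} together with \cite[Theorem 2.1]{russo}.
Part (ii) is \cite[Proposition 1.3 and Theorem 2.3]{russo}.

\begin{theo}[Mok \cite{mok}, Hwang--Li \cite{hl}]\label{vmrt}
Let $M$ be a Grassmannian or a symplectic Grassmannian. A Fano manifold of
Picard number one, whose variety of minimal rational tangents at a general
point is projectively equivalent to that of $M$, is isomorphic to $M$.
\end{theo}

If $\delta=2$, then $n=2k+1$ and $(n+\delta)/2$ is not an integer. So $X$ is a
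projection of $\p^a\times\p^b$, with $a\leq b$. Since $k\leq a$ and $a+b=2k+1$,
we have $(a,b)=(k,k+1)$.

If $\delta=4$, then $n$ is even by Theorem \ref{lqel}(i), so $n=4k+2$. The
manifold $\mathcal L$ has odd dimension $2k+1$ and defect $2$, so it is a Segre
variety. Its secant variety fills its span, so $\mathcal L=\p^1\times\p^{2k}$.
By Theorem \ref{vmrt}, $X\simeq G(2,2k+3)$, and $H$ is the Pl\"ucker class.

If $(\delta,k,n)=(3,3,11)$, then $\mathcal L$ is a fivefold in $\p^{10}$ of
defect $1$. Suppose it is Fano of index $3$. Its curve section is then a
canonical curve of genus $7$, so $\mathcal L$ lies on at most $10$ independent
quadrics, and $N\leq21$. As $\dim SX=20$, this gives $S^2X=\p^N$, contrary to
$k=3$.

The only other variety in Theorem \ref{lqel}(i) with these invariants is the
projection of $v_2(\p^5)$ from the span of $v_2(\p^3)$. This is the variety of
lines through a point of the symplectic Grassmannian of $2$-planes in $\C^8$.
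By Theorem \ref{vmrt}, $X$ is that Grassmannian, which is the smooth hyperplane
section of $G(2,8)$. This completes the proof of Theorem \ref{main}. \fin

\end{document}
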